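\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathrm{E}}

\begin{document}

\title{Implementation with Correlated Evidence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize full implementation when agents know the state and privately hold hard evidence with an arbitrary joint distribution. Banerjee and Chen solved this problem for independent evidence. With correlation, a deception need not reproduce the evidence distribution of a false state to escape detection. It is enough that its reports be possible at that state and that each agent's belief about them be a mixture of the beliefs she could hold there with at least as much evidence. The resulting condition, No Undetectable Deceptions (NUD), is necessary and sufficient for implementation in mixed-strategy Bayesian Nash equilibrium by a finite mechanism with no transfers in equilibrium. We then characterize implementation by compact mechanisms on every finite type space with a common prior, without nonexclusive information. Finally, we show that this second characterization is false for finite mechanisms, even with two agents who know the state.
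\end{abstract}

\section{Introduction}

Hard evidence lets a designer implement social choice functions (SCFs) even when preferences do not vary with the state \citep{BL2012,KT2012,BCS2024}. \citet{BC} extend this theory to agents who know the state but not one another's evidence. They prove that an SCF is implementable by a finite mechanism, for all bounded utilities and without transfers in equilibrium, exactly when it satisfies No Perfect Deceptions (NPD). This condition requires two states to receive the same outcome if one cannot be refuted at the other and its evidence distribution can be reproduced there by withholding.

Their theorem assumes that evidence is independent across agents given the state. Independence fails when litigants search the same archive, when laboratories test the same sample, or when a document has only one copy. An agent's evidence then tells her something about what the others hold. In this paper we remove the assumption.

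Our first result, Theorem~\ref{thm:main}, covers every joint distribution of evidence and any number $I\ge2$ of agents. The implementing condition changes. A designer detects a lie by offering bets on the other agents' reports, and a bet offered to one type is also available to every type with more evidence. A deception therefore goes undetected if its reports are possible at the claimed state and each type's belief about them lies in the convex hull of the beliefs of types with at least her evidence. Excluding such deceptions is necessary and sufficient. The mechanism is finite and keeps the transfer bound of \citet{BC}, which we show is optimal for two agents.

The proof needs a different mechanism. \citet{BC} elicit the true evidence distribution with scoring rules that cancel in equilibrium. This relies on all types of an agent sharing one belief. Under correlation, a bet that would reveal the belief of one type may be profitable for a better-endowed type even when everyone is truthful. Our mechanism does not try to elicit the true state, and rests on three ideas.

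The first idea is to examine each state separately. Every agent submits a \emph{file} for every state, in which she may endorse that state, present evidence, and bet against the others. Several states may be endorsed at once, so agents never have to coordinate on one of several states that lead to the right outcome.

The second idea is a \emph{relay}. Only one type may be able to object to a false state, and many other types may be sure that she is absent. A sequence of binary reports carries her objection to all of them. The relay is built so that, in equilibrium, a claimed state is either surely supported or unsupported with probability bounded away from zero. Binary flags then suffice to raise an alarm.

The third idea controls small mixing probabilities. When all agents are fined for jointly impossible reports, such reports cannot occur with a small positive probability in equilibrium. Together with a second evidence report, which has no use except to earn disclosure rewards, this shows that no bet is ever placed.

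We then allow arbitrary private information. \citet{BC} characterize exact implementation by compact mechanisms when information is nonexclusive, evidence is conditionally independent and uninformative given an agent's state type, and state types are not redundant. Theorem~\ref{thm:general} dispenses with all of these assumptions. One would like the same characterization to hold for finite mechanisms. Theorem~\ref{thm:finite} shows that it does not: some SCF is implementable by a compact mechanism and by no finite one. In the example the state is common knowledge, so Theorem~\ref{thm:main} cannot be extended in this way even to payoff-irrelevant private signals.

Section~\ref{sec:example} gives an example and Section~\ref{sec:model} the model. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:general} treats general type spaces, and Section~\ref{sec:lit} discusses related work.

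\section{Illustrative Example: Document Discovery}\label{sec:example}

A plaintiff and a defendant know whether damages are low ($s^L$) or high ($s^H$). The court does not, and it wants different awards in the two states. Each litigant either finds a document or finds nothing.

Suppose first that the document has a single copy. At $s^L$ the plaintiff finds it with probability $1/4$ and the defendant with probability $1/2$. At $s^H$ these numbers are reversed. If the searches were independent with these success rates, the court could succeed. The plaintiff could not produce the document often enough to imitate $s^H$ at $s^L$, and the defendant could not do so to imitate $s^L$ at $s^H$.

With a single copy the court fails. Let both litigants claim the false state and always show nothing. This report profile is possible at the claimed state, so it cannot be fined. To expose the lie, the court would have to reward a bet on the opponent's silence. But a litigant who holds the document knows that her opponent has nothing, and she would take this bet even if the claim were true. Total silence is undetectable, although it is far from the evidence distribution of either state.

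Correlation can also help. Suppose instead that each litigant finds a copy with probability $1/2$ in both states, and that the two searches have the same result with probability $3/4$ at $s^H$ and $1/4$ at $s^L$. Independent searches with these success rates would be useless. Here both lies can be detected. If $s^H$ is claimed at $s^L$, a holder expects her opponent to show a copy with probability at most $1/4$ rather than $3/4$, and she can bet accordingly. If $s^L$ is claimed at $s^H$, holders have no such bet only if a copy is shown one time in three. An empty-handed litigant then expects to see a copy with probability $1/12$. Every type at $s^L$ would put this probability at $1/4$ or more, so she can be offered a bet.

Thus NPD, applied to the marginal distributions, is neither sufficient nor necessary under correlation.

\section{Model}\label{sec:model}

Apart from correlation, the model is the baseline model of \citet{BC}.

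\subsection{Environment}

There are agents $i=1,\dots,I$ with $I\ge2$, a finite set of states $S$, a set of outcomes $A$, and an SCF $f:S\to A$. Agent $i$'s payoff is $u_i(a,s)+\tau_i$, where $\tau_i$ is the transfer she receives. A utility profile is \emph{bounded} if $\sup_{a,a',s}|u_i(a,s)-u_i(a',s)|<1$ for each $i$.

An \emph{endowment} is a finite set of articles of evidence. Agent $i$'s endowments form a finite family $\mathbb E_i$ that is closed under subsets. At state $s$ the profile $E=(E_i)_i$ is drawn from an arbitrary distribution $p(s)\in\Delta(\prod_i\mathbb E_i)$. Agent $i$ observes $s$ and $E_i$.

A \emph{type at $s$} is a pair $(i,E_i)$ that has positive probability under $p(s)$. Her belief about the others' endowments is $p_{-i}(s,E_i)$. Two types of different agents are \emph{neighbors} if they occur together with positive probability. Let $\rho$ be the least positive value of $p(s)(E)$ over all $s$ and $E$. Each type assigns probability at least $\rho$ to each profile she considers possible, and hence to each neighbor.

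We take the graph of neighbors to be connected at each state. This loses no generality. If the graph has several components, the realized one is common knowledge and the equilibrium conditions separate across components. We then replace $s$ by one state for each component, with the conditional distribution and the outcome $f(s)$.\footnote{Sufficiency for the new states implies sufficiency for the old ones. Our necessity proof uses only constant utilities, so it is unaffected as well. With independent evidence the graph is always connected.}

\subsection{Mechanisms and implementation}

A \emph{finite mechanism} consists of finite message sets $M_i$, an outcome rule $g:M\to A$, transfers $\tau_i:M\to\mathbb R$, and nonempty feasible sets $M_i(E_i)\subseteq M_i$ with $M_i(E_i)\subseteq M_i(E_i')$ whenever $E_i\subseteq E_i'$. Messages are sent simultaneously. In a Bayesian Nash equilibrium (BNE) at $s$, each type randomizes over the feasible messages that maximize her interim expected payoff.

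\begin{definition}
A mechanism \emph{implements} $f$ if, for every bounded utility profile and every state $s$, a pure BNE exists, and every BNE, pure or mixed, yields the outcome $f(s)$ and zero transfers with probability one.
\end{definition}

\section{Mixed-Strategy Bayesian Nash Implementation}\label{sec:main}

\subsection{No Undetectable Deceptions}

For a state $k$ and an endowment $E_i$, let
\[
C_i(k,E_i)=\conv\{p_{-i}(k,E_i'):\ (i,E_i')\text{ is a type at }k,\ E_i'\supseteq E_i\}.
\]
This set may be empty. A \emph{deception} at $s$ assigns to each type $(i,E_i)$ a lottery over reports $F_i\subseteq E_i$. The lotteries of different agents are run independently.

\begin{definition}
A deception at $s$ is an \emph{undetectable} imitation of $k$ if
\begin{enumerate}
\item[(U1)] the report profile $F$ lies in $\supp p(k)$ with probability one; and
\item[(U2)] for every type $(i,E_i)$ at $s$, the law of $F_{-i}$ given $E_i$ lies in $C_i(k,E_i)$.
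\end{enumerate}
We write $s\Rightarrow k$ if such a deception exists. The SCF $f$ satisfies \textbf{No Undetectable Deceptions (NUD)} if $s\Rightarrow k$ implies $f(s)=f(k)$.
\end{definition}

With independent evidence, $C_i(k,E_i)$ is empty if $E_i$ refutes $k$, that is, if no type of agent $i$ at $k$ holds all of $E_i$. Otherwise it is the single point $\bigotimes_{j\ne i}p_j(k)$, where $p_j(k)$ denotes a marginal. Condition (U2) then says that $k$ is nonrefutable and that each agent reproduces her marginal at $k$, and (U1) follows. So NUD reduces to NPD, and the next result contains Theorem~1 of \citet{BC}.

\begin{theorem}\label{thm:main}
For any joint distributions of evidence, an SCF is implementable by a finite mechanism if and only if it satisfies NUD. In that case, for every $\delta>0$, the mechanism can be chosen with $|\tau_1|\le1+\delta$ and $|\tau_i|\le\delta$ for all $i\neq1$.
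\end{theorem}

\subsection{Necessity}\label{sec:nec}

Suppose a mechanism implements $f$ and $s\Rightarrow k$. Set all utilities to zero and take a BNE $\sigma$ at $k$. Its transfers vanish, so no type at $k$ has a feasible message with a positive expected transfer.

At $s$, let each type draw $F_i$ from the undetectable deception and play as type $(i,F_i)$ does under $\sigma$. This is feasible because $F_i\subseteq E_i$. By (U1) it yields $f(k)$ and zero transfers. Consider any $m_i\in M_i(E_i)$. By (U2), its expected transfer is a convex combination of its expected transfers under $\sigma$ for types $(i,E_i')$ at $k$ with $E_i'\supseteq E_i$. Those types can send $m_i$, so each term is nonpositive. We have constructed a BNE at $s$, and therefore $f(s)=f(k)$.

\subsection{Challenge Transfers}

Each $C_i(k,E_i)$ is a polytope. Hence there is a finite set $B_i(k,E_i)$ of functions $\beta:\mathbb E_{-i}\to[-1,1]$ such that, for every distribution $\mu$ on $\mathbb E_{-i}$,
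\[
\mu\in C_i(k,E_i)\iff\beta\cdot\mu\le0\ \text{ for all }\beta\in B_i(k,E_i).
\]
(If the polytope is empty, use $\beta\equiv1$.) We call these functions \emph{hull tests}.

\begin{lemma}\label{lem:tests}
There is $\theta_0>0$ with the following property. Suppose that, under some deception at $s$, $\Pr(F\notin\supp p(k))<\theta_0$ and $\Ex[\beta(F_{-i})\mid E_i]<\theta_0$ for every type $(i,E_i)$ and every $\beta\in B_i(k,E_i)$. Then $s\Rightarrow k$.
\end{lemma}

\begin{proof}
If $s\not\Rightarrow k$, the largest of these finitely many quantities is a positive continuous function on the compact set of deceptions at $s$. It thus has a positive minimum. There are finitely many pairs $(s,k)$.
\end{proof}

In the mechanism, agents make two evidence reports $F_j$ and $D_j$. A \emph{test available} to type $(i,E_i)$ for state $k$ is either a hull test $\beta\in B_i(k,E_i')$ with $E_i'\subseteq E_i$, evaluated at $F_{-i}$, or the \emph{mismatch test} $\one\{F_{-i}\ne D_{-i}\}$. To use a hull test she presents $E_i'$. We regard all tests as functions of $(F_{-i},D_{-i})$. Since $p_{-i}(k,E_i)\in C_i(k,E_i')$ whenever $E_i'\subseteq E_i$,
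\begin{equation}\label{eq:fair}
\Ex[\beta(E_{-i},E_{-i})\mid E_i]\le0\quad\text{at state $k$, for every test $\beta$ available for $k$.}
\end{equation}

\subsection{Implementing Mechanism}

Let $n=\max_i|\mathbb E_i|$ and $L=In$. At each state, any two types, distinct or not, are joined by a walk whose length is between $1$ and $L$.

\subsubsection*{Message Space}

Agent $i$ sends a \emph{claim} $s_i\in S$, \emph{flags} $a_i^0,\dots,a_i^L\in\{0,1\}$, and one \emph{file} for each $k\in S$. Suppressing $k$ in the notation, a file contains
\begin{itemize}
\item two evidence reports $F_i,D_i\subseteq E_i$;
\item \emph{bits} $w_i^0,\dots,w_i^L\in\{0,1\}$, where $w_i^0=1$ means that she \emph{endorses} $k$;
\item either no bet, or a \emph{bet} on one test available for $k$.
\end{itemize}
More evidence only enlarges the set of feasible messages.

\subsubsection*{Outcome}

The outcome is $f(s_1)$.

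\subsubsection*{Transfers}

The following events are defined for agent $i$ and file $k$. They depend only on the other agents' messages.
\begin{itemize}
\item The \emph{alarm} is on if $a_j^L=1$ for some $j\ne i$.
\item State $k$ is \emph{contested} if some $j\ne i$ bets in file $k$.
\item State $k$ is \emph{unsupported} if $w_j^\ell=0$ for some $j\neq i$ and some $\ell$.
\item Bit $\ell$ is \emph{exposed} if $w_j^{\ell'}=0$ for some $j\ne i$ and some $\ell'<\ell$.
\item Bit $\ell$ is \emph{demanded} if the alarm is on, or some $j\ne i$ claims $k$, or $w_j^{\ell'}=1$ for some $j\ne i$ and some $\ell'>\ell$.
\end{itemize}
In addition, there is a \emph{clash} in file $k$ if all agents endorse $k$ and $F\notin\supp p(k)$.

Each file carries four transfers. The first rewards disclosure:
\[
\tau_{ik}^1=2(|F_i|+|D_i|)\,\one\{\text{the alarm is on or $k$ is contested}\}.
\]
The second settles bets. It is zero if agent $i$ does not bet. If she bets on $\beta$, then
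\[
\tau_{ik}^2=-\theta+\begin{cases}\beta(F_{-i},D_{-i})&\text{if all other agents endorse }k,\\-1/\rho&\text{otherwise.}\end{cases}
\]
The third holds endorsers liable, and the fourth runs the relay:
\begin{align*}
\tau_{ik}^3&=-Kw_i^0\bigl(\one\{k\text{ is contested}\}+\one\{\text{clash}\}\bigr),\\
\tau_{ik}^4&=-\sum_{\ell=0}^L\Bigl(Kw_i^\ell\,\one\{\ell\text{ is exposed}\}+(1-w_i^\ell)\,\one\{\ell\text{ is demanded}\}\Bigr).
\end{align*}
The flags are paid by
\[
\tau_i^5=a_i^0\Bigl(\one\{s_i\text{ is unsupported}\}-\frac\rho2\Bigr)
+\sum_{\ell=1}^La_i^\ell\Bigl(\max_{j\ne i,\ \ell'<\ell}a_j^{\ell'}-\frac\rho2\Bigr).
\]
The total transfer is
\[
\tau_i=\varepsilon\Bigl(\tau_i^5+\sum_{k\in S}(\tau_{ik}^1+\tau_{ik}^2+\tau_{ik}^3+\tau_{ik}^4)\Bigr)-\kappa_i\,\one\{s_i\text{ is unsupported}\}.
\]

\subsubsection*{Scaling}

Let $\gamma$ be the least positive value of $\beta\cdot p_{-i}(s,E_i)$ over all states $s$, types $(i,E_i)$ at $s$, and hull tests $\beta$ of agent $i$. Set $\gamma=1$ if there is no such value. Choose
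\[
0<\theta<\min\Bigl\{\frac{\theta_0}2,\frac\gamma3,\frac\rho8\Bigr\},\qquad
\eta=\frac{\theta\rho}{2I},\qquad\zeta=\frac{\rho}{2n^I},\qquad
K>\max\Bigl\{\frac1{\rho\eta},\frac1{\rho\zeta^I}\Bigr\}.
\]
Finally, take any $\varepsilon>0$, and let $\kappa_1=1+2\varepsilon$ and $\kappa_i=2\varepsilon$ for $i\ne1$. For small $\varepsilon$, the transfer bounds in Theorem~\ref{thm:main} hold.

\subsection{Sufficiency: Proof of Implementation}

Assume NUD. Fix a bounded utility profile, the true state $s$, and a BNE. An agent's payoff is additively separable across the following blocks of her message, which she can choose independently: the pair $(s_i,a_i^0)$; each other flag; and, in each file, the pair $(w_i^0,F_i)$, the report $D_i$, the bet, and each other bit. Every block of an equilibrium message is therefore optimal on its own. We omit the factor $\varepsilon$ within files.

\subsubsection*{Preliminary Results}

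Fix a file $k$. For a type $v$ with endowment $E_v$, we use the following interim probabilities:
\begin{itemize}
\item $c_v$, that $k$ is contested;
\item $y_v$, that the alarm is on or $k$ is contested;
\item $d_v^\ell$, that bit $\ell$ is demanded;
\item $\chi_v(F)$, that there is a clash if she endorses and reports $F$.
\end{itemize}
Her payoff from the block $(w^0,F)$ is
\begin{equation}\label{eq:block}
2y_v|F|-Kw^0\bigl(c_v+\chi_v(F)\bigr)-(1-w^0)d_v^0.
\end{equation}
Call $v$ \emph{firm} if she endorses $k$ with probability at least $1-\eta$.

\begin{claim}\label{cl:basic}
(a) If $v$ sends $(w^0,F)=(1,F)$ with positive probability, then
\[
K\bigl(c_v+\chi_v(F)\bigr)\le d_v^0\le1.
\]
(b) If $v$ sets $w^\ell=1$ with positive probability, then each neighbor of $v$ sets each lower bit to $1$ with probability at least $1-\eta$.

\noindent(c) If some type sets $w^L=1$ with positive probability, then all types are firm.
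\end{claim}

\begin{proof}
For (a), compare $(1,F)$ with $(0,F)$ in \eqref{eq:block}. For (b), let $\ell\ge1$. Setting the bit to $0$ costs at most $1$, so it is exposed with probability at most $1/K$. Each neighbor has probability at least $\rho$, and $1/(K\rho)<\eta$. For (c), apply (b) repeatedly along a walk of length between $1$ and $L$, lowering the index by one at each step.
\end{proof}

\subsubsection*{Eliminating Clashes and Bets}

\begin{claim}\label{cl:clean}
Suppose that either (i) all types are firm, or (ii) the alarm is never on and $d_v^0=0$ for every type $v$ who is not firm. Then no clash occurs, no type bets, and every type with $d_v^0>0$ endorses with probability one. In case (i), moreover, $f(k)=f(s)$.
\end{claim}

\begin{proof}
\emph{Step 1: all neighbors of a type who bets with positive probability are firm.} By Claim~\ref{cl:basic}(a), a type $v$ who is not firm endorses only when $c_v=\chi_v(F)=0$. If her neighbor $u$ bets with positive probability, then $c_v>0$, so $v$ never endorses. But then $u$'s bet pays at most $1-\rho\cdot\rho^{-1}-\theta<0$ in expectation, a contradiction.

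\emph{Step 2: if all neighbors of $u$ are firm, then}
\begin{equation}\label{eq:small}
\Ex[\beta(F_{-i},D_{-i})\mid u]\le2\theta\quad\text{for every test $\beta$ available to }u.
\end{equation}
Here $i$ is the agent whose type is $u$. Some other agent fails to endorse with probability at most $I\eta$. A bet on $\beta$ thus pays at least
\[
\Ex[\beta\mid u]-(1+\rho^{-1})I\eta-\theta\ge\Ex[\beta\mid u]-2\theta.
\]
If this were positive, $u$ would bet with probability one. Each neighbor $v$ would have $c_v\ge\rho>1/K$ and would never endorse, contrary to firmness.

\emph{Step 3: a type $v$ with $y_v>0$ always reports $D=E_v$, and sends $(w^0,F)=(1,E_v)$ with probability at least $1/2$.} The report $D$ enters her payoff only through $2y_v|D|$, which gives the first assertion. She is firm and has a neighbor $u$ all of whose neighbors are firm. This is immediate in case (i). In case (ii), take a neighbor who bets with positive probability and use Step~1. By \eqref{eq:small} for the mismatch test, $v$ reports $F\ne E_v$ with probability at most $2\theta/\rho\le1/4$. Also $\eta\le1/4$.

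\emph{Step 4: no clash occurs.} Each firm type $v$ has a report $F_v^*$ such that she sends $(1,F_v^*)$ with probability at least $1/(2n)$, and $\chi_v(F)\le\chi_v(F_v^*)$ for every $(1,F)$ in her support. Indeed, if $y_v=0$, then by \eqref{eq:block} all such $F$ have the same $\chi_v(F)$, and we take the most likely one. If $y_v>0$, we take $F_v^*=E_v$, and optimality gives
\begin{equation}\label{eq:compare}
K\chi_v(F)\le K\chi_v(E_v)-2y_v(|E_v|-|F|).
\end{equation}

Suppose a clash has positive probability. Let $X>0$ be the largest value of $\chi_v(F)$ over all types $v$ and all $(1,F)$ in their supports. Then $X\le1/K$ by Claim~\ref{cl:basic}(a). The maximum is attained by a firm type $v=(i,E_i)$ at $F_i=F_v^*$. For some $E_{-i}$ that she considers possible, the conditional probability of a clash is at least $X$. There are at most $n^{I-1}$ profiles $F_{-i}$. So there is one with $F\notin\supp p(k)$ and
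\[
Q:=\prod_{j=1}^Iq_j\ge\frac1{2n}\cdot\frac X{n^{I-1}},
\]
where $q_j$ is the probability that type $(j,E_j)$ sends $(1,F_j)$. The same clash is a risk for each participant:
\[
X\ge\chi_{(j,E_j)}(F_j)\ge\rho Q/q_j\qquad\text{for every }j.
\]
Hence $q_j\ge\rho Q/X\ge\zeta$ for all $j$, and $X\ge\rho Q\ge\rho\zeta^I>1/K$. This is a contradiction.

It follows that $\chi_v(E_v)=0$ when $y_v>0$. By \eqref{eq:compare}, such a type reports $F=E_v$ whenever she endorses.

\emph{Step 5: no type bets.} Suppose $u$ bets on $\beta$ with positive probability. Her neighbors are firm and have $y_v>0$, so they report $F=D=E_v$ whenever they endorse. Let $\bar\beta=\Ex[\beta(E_{-i},E_{-i})\mid u]$. Since $-1/\rho\le\beta$, the bet pays at most $\bar\beta-\theta$. So $\bar\beta>0$. Thus $\beta$ is a hull test and $\bar\beta\ge\gamma$. Then
\[
\Ex[\beta(F_{-i},D_{-i})\mid u]\ge\gamma-2I\eta\ge\gamma-\theta>2\theta,
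\]
contrary to \eqref{eq:small}.

\emph{Step 6: conclusion.} A type with $d_v^0>0$ is firm. By Steps 4 and 5, $(1,F_v^*)$ gives her $2y_v|E_v|$ in \eqref{eq:block}. Not endorsing gives her at most $2y_v|E_v|-d_v^0$. So she endorses with probability one.

In case (i), the reports $F_i$ form a deception at $s$. There is no clash, so $\Pr(F\notin\supp p(k))\le I\eta<\theta_0$. Also \eqref{eq:small} holds for all types. Lemma~\ref{lem:tests} gives $s\Rightarrow k$, and NUD gives $f(k)=f(s)$.
\end{proof}

\subsubsection*{The Relay}

\begin{claim}\label{cl:relay}
Under either hypothesis of Claim~\ref{cl:clean}, the following hold for every type $v$ and every $\ell$.

\noindent(a) If $v$ sets $w^\ell=1$ with positive probability, her bit $\ell$ is exposed with probability zero.

\noindent(b) If $d_v^\ell>0$, she sets $w^\ell=1$ with probability zero or one.
\end{claim}

\begin{proof}
We use induction on $\ell$. Bit $0$ is never exposed, and Claim~\ref{cl:clean} gives (b) for it. Let $\ell\ge1$ and suppose $v$ sets $w^\ell=1$ with positive probability. Each lower bit of each neighbor is then demanded with positive probability. By Claim~\ref{cl:basic}(b) it equals $1$ with positive probability, and so with probability one by the induction hypothesis. This proves (a). If also $d_v^\ell>0$, then $w^\ell=1$ is strictly optimal, which proves (b).
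\end{proof}

\subsubsection*{Implementation}

Let $x_v(k)$ be the probability that type $v$ assigns to $k$ being unsupported.

\begin{claim}\label{cl:claims}
With probability one, no flag is raised, no agent's claim is unsupported, and $f(s_i)=f(s)$ for every $i$.
\end{claim}

\begin{proof}
If $x_v(k)<1$, then some neighbor of $v$ sets $w^L=1$ in file $k$ with positive probability. By Claim~\ref{cl:basic}(c), case (i) of Claim~\ref{cl:clean} applies, and $f(k)=f(s)$. If in addition $v$ claims $k$ with positive probability, then every bit of every neighbor is demanded with positive probability. By Claim~\ref{cl:relay}(b) these bits are deterministic. Consequently,
\begin{equation}\label{eq:gap}
x_v(k)=0\ \text{ or }\ x_v(k)\ge\rho\qquad\text{for every $k$ that $v$ claims with positive probability.}
\end{equation}

Suppose some type $v$ has $x_v(k)>0$ for all $k$. By \eqref{eq:gap} she raises $a^0$ with probability one. Since $\rho>\rho/2$, her neighbors surely raise all flags of index at least $1$. By induction, a type at the end of a walk of length $d\le L$ from $v$ surely raises all flags of index at least $d$. So the alarm is surely on for every type.

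Now consider the file of the true state $s$. Every type $u$ has $y_u=1$ and $d_u^\ell=1$ for all $\ell$. She reports $D=E_u$. She also reports $F=E_u$, because in \eqref{eq:block} the pair $(0,E_u)$ yields $2|E_u|-1$, while any $F\ne E_u$ yields at most $2|E_u|-2$. So no clash is possible, and by \eqref{eq:fair} every bet loses at least $\theta$ in expectation. Hence no type bets and every type endorses. By induction on $\ell$, every bit is demanded and not exposed, and so equals $1$. Thus $x_v(s)=0$, a contradiction.

Every type $v$ therefore has a claim with $x_v(k)=0$. With $a^0=0$, this claim incurs no transfer, and $f(k)=f(s)$. Any claim $k'$ with $x_v(k')>0$ costs at least $(\kappa_i-\varepsilon)x_v(k')>0$. It can change the outcome only if $i=1$ and $x_v(k')=1$, in which case it costs more than $1$. So $v$ makes only claims with $x_v(k)=0$, and she does not raise $a^0$. By induction on the index, no other flag is raised either.
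\end{proof}

\begin{claim}\label{cl:zero}
With probability one, the outcome is $f(s)$ and all transfers are zero.
\end{claim}

\begin{proof}
Claim~\ref{cl:claims} settles the outcome, the flag transfers, and the fines $\kappa_i$. Fix a file $k$. The alarm is never on, so $d_v^0>0$ only if, with positive probability, a neighbor of $v$ claims $k$ or sets a higher bit to $1$. In the first case $v$ surely endorses, since that claim is never unsupported. In the second she is firm by Claim~\ref{cl:basic}(b). So case (ii) of Claim~\ref{cl:clean} applies. There are no bets or clashes, and $\tau_{ik}^1=\tau_{ik}^2=\tau_{ik}^3=0$.

By Claim~\ref{cl:relay}(a), an exposed bit never equals $1$. If a demanded bit equaled $0$, then another agent's claim would be unsupported, or another agent's bit would be exposed and equal to $1$. Both events have probability zero. Hence $\tau_{ik}^4=0$.
\end{proof}

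\begin{claim}\label{cl:pure}
The following profile is a pure BNE. Every type claims $s$, raises no flag, places no bet, and reports $F=D=E_v$ in each file. She sets all bits to $1$ in file $s$ and to $0$ in the other files.
\end{claim}

\begin{proof}
All transfers are zero at this profile. A unilateral deviator earns no disclosure reward, and $\tau^3$ and $\tau^4$ are never positive. A bet in file $s$ loses by \eqref{eq:fair}. A bet in another file loses because the others do not endorse. A false claim is surely unsupported and costs at least $\kappa_i-\varepsilon$, which exceeds any gain from the outcome. Raising any flag in the absence of its trigger is costly.
\end{proof}

Claims~\ref{cl:zero} and~\ref{cl:pure} complete the proof of Theorem~\ref{thm:main}.

\subsection{Discussion}

The bound on transfers is optimal for two agents. With more agents and lotteries, the technique of \citet{AM1992a} makes all transfers small, as it does for deterministic evidence in \citet{BCS2024}.

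\begin{corollary}[Size of transfers]
(a) With two agents, there is an SCF satisfying NUD for which every finite implementing mechanism has $\max_{i,m}|\tau_i(m)|\ge1$.

\noindent(b) Suppose $I\ge3$, the designer may use lotteries off the equilibrium path, and agents maximize expected utility. For every $\delta>0$, each SCF satisfying NUD is implementable by a finite mechanism with $|\tau_i|\le\delta$ for all $i$.
\end{corollary}

\begin{proof}
(a) Take two states with $f(s)\ne f(s')$. Agent 1 surely holds an article at $s'$, and there is no other evidence. NUD holds. For $c\in(0,1)$ let $u_i(a,k)=c\,\one\{a\ne f(k)\}$, and let $m$ and $m'$ be pure BNEs at $s$ and $s'$. The profile $(m_1,m_2')$ results from a feasible deviation by agent 2 at $s$, and also from one by agent 1 at $s'$. Its outcome differs from $f(s)$ or from $f(s')$, so one of the agents is fined at least $c$ there. Let $c\to1$.

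(b) Keep the messages and transfers above, with $\kappa_i=2\varepsilon$ for all $i$. In addition, each agent names an outcome in $f(S)$ in each of $J$ rounds, all in the same message. The designer draws a round uniformly. She selects the outcome that at least $I-1$ agents name in it, or a fixed default if there is none. Agent $i$ measures \emph{errors} against $f(s_{i+1})$, with indices modulo $I$. She pays $1/J^2$ for each of her own errors. She pays a further $1/J$ if she errs in a round before which no other agent has erred.

Her own claim now affects neither the outcome nor these fines. So the preceding proof still shows that $f(s_i)=f(s)$ for all $i$ and that the old transfers vanish. Consider the first round in which some type errs with positive probability, and let her correct that error. If another agent errs in that round, she avoids the fine $1/J$, and her utility from the outcome changes by less than $1/J$. If no other agent errs in it, the outcome is unchanged and her fines do not rise. In both cases she also saves $1/J^2$. Hence no errors occur. Adding error-free rounds to the profile in Claim~\ref{cl:pure} gives a pure BNE. Finally, take $J$ large and $\varepsilon$ small.
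\end{proof}

\section{General Type Spaces}\label{sec:general}

\subsection{Environment}

Agent $i$ now has a finite set of types $T_i$. Type $t_i$ holds the endowment $E_i(t_i)$. Types are drawn from a common prior with support $T^*\subseteq\prod_iT_i$, and each type has positive probability. The SCF is a map $f:T^*\to A$. Bounded utilities $u_i(a,t)$ may depend on the whole type profile. We impose no other restriction. Implementation requires, for every bounded utility profile, that a pure BNE exist and that every BNE yield $f(t)$ and zero transfers almost surely at each $t\in T^*$.

Following \citet{BC}, we allow \emph{compact mechanisms}. Their message spaces are compact and metric, their feasible sets are closed and nested, and their payoffs are continuous in messages for every bounded utility profile.

Define hierarchies of beliefs about evidence as follows. Let $h_i^0(t_i)=E_i(t_i)$. For $n\ge1$, let $\mu_i^n(t_i)$ be the law of $h_{-i}^{n-1}(t_{-i})$ given $t_i$, and put $h_i^n=(h_i^{n-1},\mu_i^n)$. The partitions induced by $h_i^n$ become finer with $n$. Choose $N$ so that step $N+1$ refines none of them. Write
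\[
h_i=h_i^N,\qquad H_i=h_i(T_i),\qquad H^*=h(T^*).
\]
Each $x\in H_i$ has a well-defined endowment $E_i(x)$ and belief $\pi_i(x)\in\Delta(H_{-i})$, and these two objects determine $x$. Let $G_i(x)=\supp\pi_i(x)$. Then $(x,z)\in H^*$ if and only if $z\in G_i(x)$. Write
\[
y\preceq x\quad\text{if}\quad E_i(y)\subseteq E_i(x)\ \text{ and }\ G_i(y)\supseteq G_i(x).
\]
In this case $x$ can pose as $y$ with no risk of creating an impossible profile.

\subsection{Generalized No Undetectable Deceptions}

A deception now assigns to each $t_i$ a lottery over reports $r_i\in H_i$ with $E_i(r_i)\subseteq E_i(t_i)$. It is \emph{undetectable} if $r\in H^*$ with probability one and, for every type $t_i$, the law of $r_{-i}$ given $t_i$ lies in
\[
C_i(t_i)=\conv\{\pi_i(x):x\in H_i,\ E_i(x)\supseteq E_i(t_i)\}.
\]

\begin{definition}
An SCF $f$ satisfies \textbf{Generalized NUD (GNUD)} if
\begin{enumerate}
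\item[(G1)] $f(t)$ depends only on $h(t)$, so that $f$ is also defined on $H^*$;
\item[(G2)] $f(y,z)=f(x,z)$ whenever $y\preceq x$ in $H_i$ and $z\in G_i(x)$; and
\item[(G3)] under every undetectable deception, $f(r)=f(t)$ with probability one.
\end{enumerate}
\end{definition}

Condition (G1) is measurability. Condition (G2) is the form that incentive compatibility takes when utilities are unknown and transfers must vanish. Condition (G3) extends NUD.

\subsection{Implementation}

\begin{theorem}\label{thm:general}
On any such type space, an SCF is implementable by a compact mechanism if and only if it satisfies GNUD.
\end{theorem}

The proof is in Appendix~\ref{app:general}. Without nonexclusive information, there is no second report against which a scoring rule can be canceled. We instead multiply each score by a weight that another agent reports and that is zero in equilibrium. A weight that varied with that agent's type would distort the beliefs being elicited. We therefore build the weights from iterated expectations, which makes them nearly equal across types, in ratio, however small they are.

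The argument of Section~\ref{sec:nec} also applies to compact mechanisms. So in the model of Section~\ref{sec:model}, finite and compact mechanisms implement the same SCFs. In general they do not.

\begin{theorem}\label{thm:finite}
There are a two-agent type space and an SCF satisfying GNUD that no finite mechanism implements. The SCF depends only on a binary state that is common knowledge.
\end{theorem}

The proof is in Appendix~\ref{app:finite}. In the example, types differ only because of the beliefs of some types who are mixtures of better-endowed ones. Changing those beliefs has no effect on a finite mechanism near its transfer-free equilibria. We deform them until the game is symmetric. A parity argument then produces an equilibrium that can be copied to the wrong state.

We do not characterize the SCFs that finite mechanisms implement on general type spaces. Nor do we know whether the gap in Theorem~\ref{thm:finite} persists with three or more agents.

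\section{Related Literature}\label{sec:lit}

The closest paper is \citet{BC}. We take from it the model, the copying argument for necessity, the use of separating bets, and the idea that a challenge should trigger rewards for disclosure. Our proof of Theorem~\ref{thm:general} also adapts its evidence hierarchies and continuous reflection reports. An earlier version of that paper used a higher-order measurability condition to obtain rationalizable implementation with small transfers. Theorem~\ref{thm:general} extends the exact characterization in its Theorem~2. We do not revisit its result on vanishing expected transfers under information smallness.

\citet{BL2012}, \citet{KT2012}, and \citet{BCS2024} study evidence that is determined by the state. \citet{P2019} allows incomplete information and characterizes implementation by direct mechanisms. \citet{J1991} and \citet{SV2010} characterize Bayesian implementation for given preferences, using modulo or integer games. Condition (U2) is the dual of the requirement in Bayesian monotonicity that a test be unattractive to every type, restricted here to the types who can present the evidence. Side bets against deceptions appear in \citet{M1993}, and convex hulls of beliefs in \citet{CM1988}.

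Several other ingredients have known sources. Condition (G1) and its necessity proof follow \citet{AM1992b}. Letting a report respond only to small off-path incentives, as our report $D_i$ does, is in the spirit of \citet{CKSX2022}, who obtain mixed-strategy Nash implementation by finite mechanisms. The Markov-chain view of iterated expectations is due to \citet{S1998}.

\appendix

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

\subsection*{Necessity}

Suppose a compact mechanism implements $f$. If utilities depend on $t$ only through $h(t)$, the mechanism defines a reduced game with type sets $H_i$ and beliefs $\pi_i$. A game with finitely many players, compact metric action sets, and continuous payoffs has a mixed equilibrium \citep{G1952}. Treating each type as a player, we see that the reduced game has a BNE $\sigma$. Letting $t_i$ play $\sigma_i(h_i(t_i))$ gives a BNE of the original game.

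Take zero utilities. The law of messages at $t$ then depends only on $h(t)$, which proves (G1). Next, given an undetectable deception, let each type draw $r_i$ and play $\sigma_i(r_i)$. Exactly as in Section~\ref{sec:nec}, this is a BNE with outcome $f(r)$. That proves (G3).

For (G2), take $u_i(a,t)=\frac12\one\{a\ne f(t)\}$, which depends only on $h(t)$ by (G1). Every type earns zero in a BNE $\sigma$ of the reduced game. If $y\preceq x$, type $x$ can play $\sigma_i(y)$. Against each $z\in G_i(x)$ she then obtains the outcome $f(y,z)$ and no transfer. This deviation is profitable unless (G2) holds.

\subsection*{Sufficiency}

Assume GNUD. We first extend (G2) to joint deviations.

\begin{lemma}\label{lem:safe}
If $x\in H^*$ and $r_i\preceq x_i$ for every $i$, then $r\in H^*$ and $f(r)=f(x)$.
\end{lemma}

\begin{proof}
Replace the coordinates one at a time. If the current profile $(x_i,z)$ is in $H^*$, then $z\in G_i(x_i)\subseteq G_i(r_i)$. So $(r_i,z)\in H^*$, and (G2) shows that the outcome is unchanged.
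\end{proof}

\subsubsection*{Messages and transfers}

Let $\rho$ be the least positive prior probability. Let $Q(q,z)=2q(z)-\|q\|_2^2\in[-1,1]$ be the quadratic score, with $q(z)=0$ for $z$ outside the domain of $q$. If the true law is $q$, reporting $q'$ lowers the expected score by $\|q-q'\|_2^2$. Choose $\delta\in(0,1)$ so that $2\delta<\|q-q'\|_2^2$ for any two distinct values $q,q'$ of the same map $\mu_i^n$, $1\le n\le N$, or $\pi_i$.

Define a Markov chain $P$ on the set of all types of all agents. From $t_i$, it picks $j\ne i$ uniformly and draws $t_j$ from $t_i$'s belief. The chain is irreducible on each component of the graph of neighbors, where it has a strictly positive stationary distribution $\nu$. The Ces\`aro averages of an irreducible finite chain converge to its stationary distribution. So we may choose $L$ with
\begin{equation}\label{eq:flat}
(1-\delta)\nu(v')\le\frac1L\sum_{\ell=1}^LP^\ell(v,v')\le(1+\delta)\nu(v')
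\end{equation}
for all $v,v'$ in the same component.

A message of agent $i$ with endowment $E_i$ consists of
\begin{itemize}
\item a report $r_i\in H_i$ with $E_i(r_i)\subseteq E_i$;
\item a tuple $z_i=(z_i^0,\dots,z_i^N)$, where $z_i^0\subseteq E_i$ and each other $z_i^n$ is a value of $\mu_i^n$;
\item a bet $b_i\in[-1,1]^{H_{-i}}$ with $b_i\cdot\pi_i(x)\le0$ for all $x\in H_i$ such that $E_i(x)\supseteq E_i$;
\item numbers $a_i,c_i^1,\dots,c_i^L\in[0,1]$.
\end{itemize}
The feasible sets are closed and nested. We identify a truthful tuple $z_i$ with $h_i(t_i)$. The outcome is $f(r)$ if $r\in H^*$, and a fixed default otherwise. With agents indexed modulo $I$, define
\begin{gather*}
R_i=\one\{r\notin H^*\text{ or }z_{-i}\notin G_i(r_i)\},\qquad c_i^0=\tfrac12(a_i+\|b_i\|_\infty),\\
\bar c_{-i}^{\,\ell}=\frac1{I-1}\sum_{j\ne i}c_j^\ell,\qquad W_i=\frac1L\sum_{\ell=1}^Lc_{i+1}^\ell .
\end{gather*}
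The transfer is $\tau_i=\tilde\tau_i-\kappa\,\one\{z_{-i}\notin G_i(r_i)\}$, where
\begin{align*}
\tilde\tau_i={}&\bigl(2a_iR_i-a_i^2\bigr)+\bigl(b_i(r_{-i})-\|b_i\|_2^2\bigr)+\sum_{\ell=1}^L\bigl(2c_i^\ell\,\bar c_{-i}^{\,\ell-1}-(c_i^\ell)^2\bigr)\\
&+W_i\Bigl[|z_i^0|+\sum_{n=1}^NQ\bigl(z_i^n,(z_{-i}^0,\dots,z_{-i}^{n-1})\bigr)+|E_i(r_i)|+Q\bigl(\pi_i(r_i),z_{-i}\bigr)\Bigr]
\end{align*}
and $\kappa\rho>1+2\max_{i,m}|\tilde\tau_i(m)|$. Payoffs are continuous in messages.

Three facts about best replies follow from this formula.
\begin{enumerate}
\item[(A)] Given $r_i$, the unique optimal $a_i$ is the interim probability that $R_i=1$.
\item[(B)] The optimal bet is unique, by strict concavity. It is zero if and only if the interim law of $r_{-i}$ lies in $C_i(t_i)$. Indeed, in that case every feasible $b_i$ has nonpositive expectation. Otherwise a separating hyperplane gives a feasible $b_i$ with positive expectation, and a small multiple of it is profitable.
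\item[(C)] If the other agents' tuples are truthful, a best reply has $r_i\preceq h_i(t_i)$. Any other feasible report incurs the fine $\kappa$ with probability at least $\rho$, whereas the truth never does.
\end{enumerate}

\subsubsection*{A pure-strategy equilibrium}

Let every type send $r_i=z_i=h_i(t_i)$, and set the bet and all the numbers to zero. By (C), we need only consider deviations with $r_i\preceq h_i(t_i)$. By Lemma~\ref{lem:safe}, these leave the outcome unchanged and keep $R_i=0$. Since $W_i=0$, they earn no positive expected transfer. The profile is a BNE.

\subsubsection*{Eliminating all wrong outcomes and transfers}

Fix a BNE and a component. Let $c^0(v)$ be the expected value of $c_i^0$ under the strategy of type $v$. For $\ell\ge1$, the unique optimal $c_i^\ell$ is the interim mean of $\bar c_{-i}^{\,\ell-1}$. So type $v$ reports $(P^\ell c^0)(v)$ with probability one. By \eqref{eq:flat}, almost surely on the component,
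\[
(1-\delta)\bar c\le W_i\le(1+\delta)\bar c,\qquad\text{where }\bar c=\nu\cdot c^0.
\]

Suppose $\bar c>0$. The tuple $z_i$ affects its sender's payoff only through the term multiplied by $W_i$. Hence $z_i^0=E_i(t_i)$. If all reports of order below $n$ are truthful, then $\mu_i^n(t_i)$ does better than any other report $q'$ of order $n$ by at least
\[
\bar c\,\bigl(\|\mu_i^n(t_i)-q'\|_2^2-2\delta\bigr)>0.
\]
By induction, all tuples are truthful. By (C), every type uses only reports $r_i\preceq h_i(t_i)$. By Lemma~\ref{lem:safe}, all such reports give her the outcome $f(t)$ and $R_i=0$. Among them, $h_i(t_i)$ is the unique maximizer of the weighted term, since any other has less evidence or a different belief. So $r=h(t)$. Now (A) and (B) give $a_i=0$ and $b_i=0$ for all types, contrary to $\bar c>0$.

Hence $\bar c=0$. Almost surely, $a_i$, $b_i$, all $c_i^\ell$, and $W_i$ vanish. By (A), $R_i=0$ almost surely. So $r\in H^*$ and all transfers are zero. This holds on every component, and (B) shows that the reports $r_i$ form an undetectable deception. By (G3), the outcome is $f(t)$. \qed

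\section{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

\subsection*{The type space}

Let $v$ range over two disjoint cycles, $\mathbb Z_4$ and $\mathbb Z_6$. Agent 1 has types $x_v$, with no evidence, and $x_v^+$, with endowment $\{e\}$. Agent 2 has types $y_v$, with endowment $\{e_0\}$ for even $v$ and $\{e_1\}$ for odd $v$. The prior is supported on the profiles
\[
(x_{v-1},y_v),\qquad(x_v,y_v),\qquad(x_v^+,y_v),
\]
each of which has probability proportional to $\lambda_v^*$. The ten numbers $\lambda_v^*$ are distinct primes. Thus $x_v^+$ is sure of $y_v$, type $y_v$ has a uniform belief over three types, and $x_v$ assigns odds $\lambda^*_v:\lambda^*_{v+1}$ to $y_v$ and $y_{v+1}$. The state is the realized cycle, which is common knowledge. The SCF assigns different outcomes to the two states.

\subsection*{GNUD holds}

The ten types $x_v$ assign distinct probabilities to $e_0$. Their neighbors $y_v$ therefore have distinct hierarchies, and so do the types $x_v^+$. Hence each $h_i$ is one-to-one and (G1) holds. Condition (G2) holds because profiles that share a type belong to the same cycle.

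For (G3), take an undetectable deception. Suppose $y_v$ reports $y_r$ with positive probability. The law of the reports she faces is supported on $\{x_{r-1},x_r,x_r^+\}$. It is also a mixture of beliefs of types $y_{r'}$, and the belief of $y_{r'}$ gives weight to $x_{r'}^+$. So this law is the belief of $y_r$. In particular, it determines $r$, and we write $r=\phi(v)$. The evidence constraint forces $\phi$ to preserve parity.

Among the neighbors of $y_v$, only $x_v^+$ can report $x_r^+$, so she always does. The reports of $x_{v-1}$ and $x_v$ therefore average to the uniform law on $\{x_{r-1},x_r\}$. The report of $x_v$ must be a neighbor of both $y_{\phi(v)}$ and $y_{\phi(v+1)}$, which are distinct. So $\phi(v+1)=\phi(v)\pm1$, and $x_v$ surely reports their unique common neighbor. Since $x_{v-1}$ and $x_v$ must then make different reports, $\phi(v-1)\ne\phi(v+1)$. Thus $\phi$ winds around its target cycle in a fixed direction, and the length of the target divides the length of the source. Neither of $4$ and $6$ divides the other. So $\phi$ maps each cycle to itself, and (G3) holds.

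\subsection*{No finite mechanism implements the SCF}

Suppose one does, and set utilities to zero. For $\lambda\in\mathbb R_{++}^4$, let $\Gamma(\lambda)$ be the game on the cycle $\mathbb Z_4$ with weights $\lambda$. Let $\Sigma$ be its polytope of mixed strategy profiles. Call a profile \emph{quiet} if
\begin{enumerate}
\item[(Q1)] transfers are zero at every message profile that has positive probability; and
\item[(Q2)] no type $x_v^+$ or $y_v$ has a feasible message with a positive expected transfer.
\end{enumerate}
The set $Z\subseteq\Sigma$ of quiet profiles is compact and does not depend on $\lambda$.

Every message of $x_v$ is feasible for $x_v^+$ and $x_{v+1}^+$, and her belief is a mixture of theirs. So a quiet profile is an equilibrium of every $\Gamma(\lambda)$. Conversely, an equilibrium that satisfies (Q1) is quiet. Since the mechanism implements the SCF, $Z$ is exactly the equilibrium set of $\Gamma(\lambda^*)$. Let $\Lambda$ be the segment from $\lambda^*$ to $\one=(1,1,1,1)$.

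\begin{claim}\label{cl:isolated}
Some neighborhood of $Z$ contains no equilibrium of any $\Gamma(\lambda)$, $\lambda\in\Lambda$, outside $Z$.
\end{claim}

\begin{proof}
Otherwise there are $\lambda^n\in\Lambda$ and equilibria $\sigma^n\notin Z$ of $\Gamma(\lambda^n)$ that converge to some $\sigma\in Z$. Choose $c>0$ so small that $\omega_v^n=c\lambda_v^n/\lambda_v^*<1$ for all $n$ and $v$. Define $\hat\sigma^n$ by keeping agent 1's strategy from $\sigma^n$ and setting
\[
\hat\sigma^n(y_v)=(1-\omega_v^n)\,\sigma(y_v)+\omega_v^n\,\sigma^n(y_v).
\]
Then $\hat\sigma^n\to\sigma$. For large $n$, the supports of $\sigma^n$ contain those of $\sigma$, so $\hat\sigma^n$ and $\sigma^n$ have the same supports. We show that $\hat\sigma^n$ is an equilibrium of $\Gamma(\lambda^*)$.

Agent 2's beliefs and her opponent's strategy are unchanged, so she still best replies. Let $U(m,\cdot)$ be agent 1's expected transfer from message $m$. By (Q2), $U(m,\sigma(y_v))\le0$ for all her feasible messages $m$ and all $v$.

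Consider $x_v$. The messages she uses under $\sigma$ satisfy
\[
U(m,\sigma(y_v))=U(m,\sigma(y_{v+1}))=0.
\]
There are finitely many messages, and her beliefs are bounded away from zero along $\Lambda$. So for large $n$, all her best replies satisfy these two equalities, both against $\sigma^n$ in $\Gamma(\lambda^n)$ and against $\hat\sigma^n$ in $\Gamma(\lambda^*)$. For every message that satisfies them,
\[
\sum_{u\in\{v,v+1\}}\lambda_u^*\,U(m,\hat\sigma^n(y_u))=c\sum_{u\in\{v,v+1\}}\lambda_u^n\,U(m,\sigma^n(y_u)).
\]
Her best replies in the two situations therefore coincide. The same argument, with a single term, applies to $x_v^+$.

Thus $\hat\sigma^n\in Z$. Condition (Q1) depends only on supports, so the equilibrium $\sigma^n$ satisfies it too. Then $\sigma^n\in Z$, a contradiction.
\end{proof}

Let $\iota$ be the involution of $\Sigma$ induced by $v\mapsto v+2$. It preserves $Z$ and is a symmetry of $\Gamma(\one)$.

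\begin{claim}\label{cl:symmetric}
Some $\sigma\in Z$ is fixed by $\iota$.
\end{claim}

\begin{proof}
Regard the affine hull $V$ of $\Sigma$ as a Euclidean space whose origin is the uniform profile. Then $\iota$ is a linear isometry of $V$. Let $\Phi_\lambda:\Sigma\to\Sigma$ be the map of \citet{N1951}: for each type, it adds to each message's probability the positive part of the gain from switching to that message, and then renormalizes. It is continuous in $(\lambda,\sigma)$, and its fixed points are the equilibria of $\Gamma(\lambda)$. Define
\[
\Psi_\lambda(\xi)=\xi-\Phi_\lambda(\operatorname{pr}\xi),\qquad\xi\in V,
\]
where $\operatorname{pr}$ is the nearest-point projection onto $\Sigma$. The zeros of $\Psi_\lambda$ are the equilibria of $\Gamma(\lambda)$, and $\Psi_{\one}$ commutes with $\iota$.

Suppose $\iota$ fixes no point of $Z$. By Claim~\ref{cl:isolated}, $Z$ has a bounded, open, $\iota$-invariant neighborhood $O$ in $V$ whose closure contains no fixed point of $\iota$ and no zero of any $\Psi_\lambda$, $\lambda\in\Lambda$, outside $Z$. The Brouwer degree of $\Psi_{\lambda^*}$ on a large ball is $1$, and all its zeros lie in $Z$. By excision and homotopy invariance,
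\[
\deg(\Psi_{\one},O,0)=\deg(\Psi_{\lambda^*},O,0)=1.
\]

On the other hand, $\iota$ acts freely on $O$. So $\Psi_{\one}$ defines a section of the vector bundle $(O\times V)/\iota\to O/\iota$. By transversality, this section can be uniformly approximated by a smooth one that is transverse to the zero section. The approximation lifts to a map on $O$ that commutes with $\iota$, has the same degree, and has finitely many zeros, all nondegenerate. These zeros come in pairs $\{\xi,\iota\xi\}$. The degree is therefore even, a contradiction.
\end{proof}

In the profile $\sigma$ of Claim~\ref{cl:symmetric}, the strategies of $x_v$, $x_v^+$, and $y_v$ depend only on the parity of $v$. Use the same strategies on the cycle $\mathbb Z_6$. The same message profiles then have positive probability, and the types $x_v^+$ and $y_v$ face the same laws of messages. So (Q1) and (Q2) hold, and we have an equilibrium on $\mathbb Z_6$. Its outcome is the one that the SCF assigns to $\mathbb Z_4$. This contradicts implementation. \qed

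\end{document}
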